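\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Hb}{\underline{H}}

\title[A barrier proof of curvature blow-up rates]{A barrier proof of the curvature blow-up rates in spherically symmetric collapse to a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An and Gajic studied spherically symmetric Einstein--scalar field black holes that settle down to Schwarzschild with a polynomial tail. They proved that the Kretschmann scalar blows up faster than $r^{-6}$ at the singularity, and they bounded the excess power above and below in terms of the tail. We give a short proof of their theorem. One barrier argument bounds the ingoing derivative of the scalar field on both sides, from the event horizon down to $r=0$. The Hawking mass and the curvature are then read off from exact formulas. The only external result used is local well-posedness.
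\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
In the Schwarzschild black hole of mass $M$, the Kretschmann scalar $K=R_{ijkl}R^{ijkl}$ equals $48M^2r^{-6}$, where $r$ is the area radius. To see how this rate changes in a dynamical black hole, one can study spherically symmetric solutions of the Einstein--scalar field system
\begin{equation}\label{ES}
\mathrm{Ric}[g]=2\,d\phi\otimes d\phi,\qquad \Box_g\phi=0.
\end{equation}
Christodoulou \cite{C91} showed that black holes form in this model and that they end at a spacelike singularity where $r=0$. He also proved that $K\geq 32m^2r^{-6}$, where $m$ is the Hawking mass. An and Zhang \cite{AZ} later obtained an upper bound $K\lesssim r^{-N}$ near each non-central point of the singularity.

\subsection{Polynomial tails and the blow-up rate}
Near timelike infinity, the rate is governed by the decay of $\phi$ along the event horizon. Let $v$ be an Eddington--Finkelstein-type advanced time.

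\begin{theorem}[An--Gajic \cite{AG}; rough version of Theorem \ref{thm:main}]
Suppose that the final mass is $1$ and that, on the event horizon,
\[
D_1v^{-q}\leq r\partial_v\phi\leq D_2v^{-p},\qquad 1<p\leq q<3p-1 .
\]
Then there are a numerical constant $\rho>0$ and a constant $\sigma>0$, depending on the data, such that inside the black hole, for large $v$,
\[
r^{-6-\rho D_1^2v^{-2q}}\lesssim K\lesssim r^{-6-\sigma v^{-2p}} .
\]
\end{theorem}

The purpose of this paper is to give a simpler proof. The argument of \cite{AG} divides the interior into a red-shift region, a no-shift region and a small-$r$ region. In the first two, a bootstrap compares the solution with Schwarzschild. The bounds on $\phi$ are carried inwards by Gr\"onwall and reverse Gr\"onwall inequalities over the level sets of $r$, which requires a global comparison of the two null coordinates. In the last region, the estimates of \cite{AZ} supply the behaviour of $r\partial r$ at the singularity and bounds on second derivatives of the metric.

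We replace all of these steps by one pair of identities (Lemma \ref{lm:identity}) and a check of signs (Lemma \ref{lm:ray}). The interior is treated as a single region, and no estimate is taken from \cite{AG} or \cite{AZ}.

\begin{remark}
The proof gives $\rho=\frac12$ and $\sigma=18D_2^2$, and it works in the larger range $\frac12<p\leq q<3p$. It also yields the accompanying estimates of \cite{AG} for the mass, the scalar field and the metric; see Theorem \ref{thm:further}.
\end{remark}

\subsection{Previous work}

\subsubsection{Spacelike singularities}
The closest works are \cite{AG} and \cite{AZ}. An, Chen and He \cite{ACH} extended them to a positive cosmological constant. Building on \cite{AZ}, Li \cite{Li} found the leading-order asymptotics at the singularity for compact data in the trapped region. His expressions for $m$ and $K$ are the limiting forms of the formulas \eqref{eq:mass} and \eqref{eq:K} below. For charged scalar fields, Van de Moortel \cite{VdM} described the spacelike singularity near its junction with a Cauchy horizon.

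\subsubsection{Monotonicity in black hole interiors}
The first-order variables that we use go back to Christodoulou \cite{C93} and Dafermos \cite{D03}. Our main unknown is the quantity through which the red-shift is exploited in \cite{D05,DR}. Dafermos \cite{D03,D05} observed that a common sign of the two null derivatives of $\phi$ persists in the trapped region, and the lower bounds of \cite{AG} also rest on this fact. Our argument is a quantitative version of his observation, in which the barrier $0$ is replaced by affine functions of $r$. What is new, as far as we know, is that such barriers remain valid for the nonlinear system all the way to $r=0$.

\section{System of equations}

\subsection{Double null coordinates}
For $g=-\Omega^2\,dU\,dv+r^2g_{\mathbb{S}^2}$, the system \eqref{ES} consists of the propagation equations
\begin{gather}
\partial_U(r\partial_vr)=\partial_v(r\partial_Ur)=-\tfrac14\Omega^2,\label{eq:r}\\
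\partial_U\partial_v\log\Omega^2=-2\partial_U\phi\,\partial_v\phi+\tfrac12r^{-2}\Omega^2+2r^{-2}\partial_Ur\,\partial_vr,\label{eq:Omega}\\
\partial_U(r\partial_v\phi)=-\partial_vr\,\partial_U\phi,\qquad \partial_v(r\partial_U\phi)=-\partial_Ur\,\partial_v\phi,\label{eq:phi}
\end{gather}
and the constraints
\begin{equation}\label{eq:constraints}
\partial_U(\Omega^{-2}\partial_Ur)=-r\Omega^{-2}(\partial_U\phi)^2,\qquad
\partial_v(\Omega^{-2}\partial_vr)=-r\Omega^{-2}(\partial_v\phi)^2.
\end{equation}
The Hawking mass is $m=\frac r2(1+4\Omega^{-2}\partial_Ur\,\partial_vr)$.

\subsection{Equations along null rays}
Our solutions will have $\partial_Ur<0$. Set
\[
\nu=-\partial_Ur,\quad \lambda=\partial_vr,\quad \kappa=\frac{\Omega^2}{4\nu},\quad \gamma=\kappa-\lambda,\quad
\theta=r\partial_v\phi,\quad z=\frac{r\partial_U\phi}{\nu}.
\]
In \cite{AG}, the quantity $z$ is written $rY\phi$. The definition of $m$ becomes
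\begin{equation}\label{eq:m}
2m=\frac{r\gamma}{\kappa},\qquad\text{or equivalently}\qquad \lambda=\kappa\Big(1-\frac{2m}{r}\Big).
\end{equation}
We parametrize each ingoing ray $\{v=\mathrm{const}\}$ by $r$, and we denote $d/dr=-\nu^{-1}\partial_U$ by a prime. The first constraint, \eqref{eq:r} and \eqref{eq:phi} give
\begin{equation}\label{eq:in}
r\kappa'=\kappa z^2,\qquad (r\lambda)'=\kappa,\qquad r\theta'=\lambda z,
\end{equation}
and hence
\begin{equation}\label{eq:in2}
r\lambda'=\gamma,\qquad (r\gamma)'=\kappa z^2.
\end{equation}
Along outgoing rays, \eqref{eq:r} and \eqref{eq:phi} give
\begin{equation}\label{eq:out}
\partial_v(\nu r)=\nu\kappa,\qquad \partial_v\nu=\frac{\nu\gamma}{r},\qquad \partial_v(\nu z)=\frac{\nu\theta}{r}.
\end{equation}
The derivative $\partial_v$ is always taken at fixed $U$.

\section{Initial data}\label{sec:data}

Fix positive constants $M,U_0,v_0,D_1,D_2$ and exponents $\frac12<p\leq q<3p$. Write
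\[
a(v)=D_1(v/M)^{-q},\qquad b(v)=D_2(v/M)^{-p}.
\]
The data are smooth functions $r>0$, $\Omega^2>0$ and $\phi$ on
\[
H=\{0\}\times[v_0,\infty)\qquad\text{and}\qquad \Hb=[0,U_0]\times\{v_0\}
\]
that satisfy the constraints, with $\partial_Ur(0,v_0)<0$. A subscript $H$ denotes the value at $(0,v)$. On the event horizon $H$ we assume
\begin{equation}\label{eq:data}
\Omega_H^2=e^{-1+v/(4M)},\qquad \lim_{v\to\infty}r_H=2M,\qquad a\leq\theta_H\leq b.
\end{equation}
This class contains the data of \cite[Section 4]{AG}, where the sign of $\partial_Ur$ is assumed tacitly. We do not need the gauge condition or the conditions on $z$ that are imposed there on $\Hb$, and $U_0$ need not be small.

Dividing $U$, $v$ and $r$ by $M$ preserves the equations, so \emph{in all proofs we take $M=1$}. The symbols $O(\cdot)$, $o(\cdot)$ and $\lesssim$ refer to $v\to\infty$. They may depend on the data, but they are uniform in $U$.

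\begin{lemma}\label{lm:horizon}
For $M=1$ we have $r_H<2$, $0<\lambda_H=O(b^2)$ and $\nu_H\gtrsim e^{v/4}$. Moreover,
\[
(r_H,\kappa_H,\gamma_H)=(2,\tfrac12,\tfrac12)+O(v^{1-2p}).
\]
\end{lemma}

\begin{proof}
The constraint on $H$ reads $\partial_v(e^{-v/4}\lambda_H)=-e^{-v/4}\theta_H^2/r_H$. The monotone function $e^{-v/4}\lambda_H$ tends to $0$, since otherwise $r_H$ would be unbounded. Therefore
\[
0<\lambda_H(v)=\int_v^\infty e^{(v-t)/4}\,\frac{\theta_H^2}{r_H}(t)\,dt=O(b^2),
\]
and $0<2-r_H=O(v^{1-2p})$. By \eqref{eq:r}, $r_H\nu_H-e^{-1+v/4}$ is constant. This gives the bound on $\nu_H$ and shows that $\kappa_H=\frac14r_H+O(e^{-v/4})$. Finally, $\gamma_H=\kappa_H-\lambda_H$.
\end{proof}

\section{Precise statements of the main theorems}

We use local well-posedness in the following standard form; see for example \cite{CGNS}. Smooth data that satisfy the constraints on a compact ingoing and a compact outgoing segment with a common past endpoint determine a unique smooth solution on a future neighbourhood of the two segments.

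Our data therefore have a unique maximal smooth solution with $r,\Omega^2>0$. Its domain $\D$ is relatively open in $[0,U_0]\times[v_0,\infty)$ and contains $H\cup\Hb$. It is a \emph{past set}: if $(U,v)\in\D$, then $[0,U]\times[v_0,v]\subset\D$.

\begin{theorem}\label{thm:main}
For the data of Section \ref{sec:data}, the following hold.
\begin{enumerate}
\item[(i)] The solution exists as long as $r>0$. That is, $r\to0$ at every point of $[0,U_0]\times[v_0,\infty)$ that lies in $\overline{\D}\setminus\D$.
\item[(ii)] There is $v_1>v_0$ such that $r$ decreases to $0$ on every ingoing ray with $v\geq v_1$, and everywhere in $\D\cap\{v\geq v_1\}$,
\begin{equation}\label{eq:main}
\frac{47M^2}{r^6}\Big(\frac Mr\Big)^{\frac12D_1^2(v/M)^{-2q}}\leq K\leq\frac{49M^2}{r^6}\Big(\frac Mr\Big)^{18D_2^2(v/M)^{-2p}}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The variable powers of $M$ in \eqref{eq:main} tend to $1$, so Theorem \ref{thm:main} contains Theorems 1.1 and 5.1 of \cite{AG}. The lower bound in their Theorem 5.1 is printed with $-2p$ in place of $-2q$. This is a misprint, as their Theorem 1.1 and their proof have $-2q$. For $q>p$ the printed version cannot hold, because data with $\theta_H=a$ obey the upper bound with $p$ replaced by $q$.
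\end{remark}

For $U>0$, let $u=4M\log\frac{U}{4M}$ and $\widetilde\Omega^2=\frac{dU}{du}\Omega^2$.

\begin{theorem}\label{thm:further}
If $v_1$ is large enough, then in $\D\cap\{U>0,\ v\geq v_1\}$,
\begin{gather}
r\partial_vr=-M+\tfrac12r+O(v^{1-2p}),\qquad r\partial_ur=-M+\tfrac12r+O(v^{1-2p}),\label{eq:f1}\\
\tfrac12M(M/r)^{a^2/4}\leq m\leq2M(M/r)^{9b^2},\label{eq:f2}\\
\tfrac12a\leq z\leq3b,\qquad \tfrac13Ma\leq r^2\partial_v\phi\leq4Mb.\label{eq:f3}
\end{gather}
Where in addition $r\leq M/10$,
\begin{equation}\label{eq:f4}
\tfrac13Ma\leq r^2\partial_u\phi\leq4Mb,\qquad M(r/M)^{9b^2}\leq r\widetilde\Omega^2\leq3M(r/M)^{a^2/4}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:further} contains Theorem 5.2 of \cite{AG}, since $\frac12r\leq M(r/M)^{1/100}$ for $r\leq2M$ and $v^{1-2p}=o(v^{-p})$ for $p>1$. It is not used in the proof of Theorem \ref{thm:main}.
\end{remark}

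\section{Main ideas in the proof of Theorem \ref{thm:main}}

Suppose that $z$ is small. By \eqref{eq:in2}, $r\gamma$ is then almost constant on each ingoing ray. By \eqref{eq:m} and \eqref{eq:in}, $m$ is therefore close to $\exp\int_r^{r_H}z^2\,ds/s$. So the task is to prove $a\lesssim z\lesssim b$ uniformly down to $r=0$.

We compare $z$ with affine functions $f$ of $r$. This choice is suggested by the solution $\phi=v-r-2\log r$ of the wave equation on Schwarzschild with $M=1$, for which $z=2+r$. The change of $\nu(z-f)$ along outgoing rays is governed by a quantity $F$ whose sign on $H$ is known from the data. The equation for $F$ along ingoing rays has terms that are singular at $r=0$. For suitable upper and lower barriers, \emph{every singular term has the favourable sign} as long as $z$ lies between the barriers, so these terms can be dropped. The only unfavourable contribution comes from the set where $\lambda>0$. It has size $O(b^3)$, which is the reason for the condition $q<3p$.

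\section{Existence up to the singularity}

By \eqref{eq:constraints}, $\nu/\Omega^2$ is nondecreasing along $\Hb$. By \eqref{eq:r}, $r\nu$ increases with $v$. Together with \eqref{eq:in} and Lemma \ref{lm:horizon}, this shows that
\begin{equation}\label{eq:basic}
\nu>0,\qquad r\leq r_H<2,\qquad 0<\kappa\leq\kappa_H\qquad\text{in }\D.
\end{equation}
Part (i) of Theorem \ref{thm:main} is a known extension principle (compare \cite{C93,CGNS}). We include the short proof.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $P_n\in\D$ converge to $P=(U_P,v_P)\notin H\cup\Hb$, and suppose that $r(P_n)\geq\delta>0$. We must show that $P\in\D$. We may assume that $r\geq\delta$ on $\Hb$. Since $\lambda/\Omega^2$ is nonincreasing in $v$, the minimum of $r$ over an outgoing segment is attained at an endpoint. As $\nu>0$, it follows that $r\geq\delta$ in the past of each $P_n$, and hence on $R=[0,U_P)\times[v_0,v_P)\subset\D$.

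On $R$, the bounds \eqref{eq:basic} and the equations $(r\lambda)'=\kappa$ and $\partial_v\log\nu=\gamma/r$ show that $\lambda$, $\gamma$ and $\log\nu$ are bounded. For $\bar U<U_P$, let $Z(v)=\max_{U\leq\bar U}|z(U,v)|$. The equations $r\theta'=\lambda z$ and $r\partial_vz=\theta-\gamma z$ give, for $U\leq \bar U$,
\[
|\theta|\leq C(1+Z),\qquad Z(v)\leq C+C\int_{v_0}^vZ(t)\,dt,
\]
with $C$ independent of $\bar U$. So $z$ and $\theta$ are bounded on $R$, by Gr\"onwall's inequality. Then $r\kappa'=\kappa z^2$ bounds $\log\kappa$, and hence $\log\Omega^2$, and \eqref{eq:Omega} bounds the first derivatives of $\log\Omega^2$.

Thus $(\log r,\log\Omega^2,\phi)$ is bounded in $C^1(R)$. The differentiated equations are linear in the highest derivatives, so all higher derivatives are bounded by induction. The solution extends smoothly to $\overline R$, and by local well-posedness to a relative neighbourhood of $\overline R$. Hence $P\in\D$.
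\end{proof}

\section{Upper and lower bounds for the scalar field}

\subsection{Two identities}
A dot denotes the derivative of a function of $v$ alone.

\begin{lemma}\label{lm:identity}
Given functions $\alpha(v)$ and $\beta(v)$, let $f=\alpha+\beta r$ and $F=\theta-\alpha\gamma-\beta r\kappa$. Then
\begin{align}
\partial_v\big[\nu(z-f)\big]&=\frac{\nu}{r}\big(F-r\dot\alpha-r^2\dot\beta\big),\label{eq:id1}\\
rF'&=\lambda(z-f)+\kappa\big(\alpha-2m\beta-fz^2\big).\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
The first identity is a linear combination of the three equations \eqref{eq:out}. For the second, \eqref{eq:in} and \eqref{eq:in2} give
\[
rF'=\lambda z-\alpha(\kappa z^2-\gamma)-\beta r\kappa(1+z^2)=\lambda z-\kappa fz^2+\alpha\gamma-\beta r\kappa.
\]
Now substitute $\gamma=\kappa-\lambda$ and $r\kappa=2m\kappa+r\lambda$ in the last two terms.
\end{proof}

\subsection{The barriers}
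Our barriers, and the corresponding quantities $F$, are
\begin{align*}
f_-&=\tfrac12a(1+r), & F_-&=\theta-\tfrac12a(\gamma+r\kappa),\\
f_+&=3b, & F_+&=\theta-3b\gamma.
\end{align*}
By \eqref{eq:data} and Lemma \ref{lm:horizon},
\begin{equation}\label{eq:FH}
F_-\geq\big(\tfrac14-o(1)\big)a,\qquad F_+\leq-\big(\tfrac12-o(1)\big)b\qquad\text{on }H.
\end{equation}
The next lemma carries these signs into the black hole.

\begin{lemma}\label{lm:ray}
Suppose that $f_-\leq z\leq f_+$ on a segment $I=[0,U]\times\{v\}\subset\D$. If $v$ is large enough, then on $I$,
\begin{gather}
r\gamma=1+o(1),\label{eq:rgamma}\\
F_-\geq\tfrac15a,\qquad F_+\leq-\tfrac13b.\label{eq:signs}
\end{gather}
The threshold for $v$ and the $o(1)$ bound are independent of $U$.
\end{lemma}

\begin{proof}
We have $0<z\leq3b\leq1$ and $\kappa\leq\kappa_H$ on $I$. Integrating $(r\gamma)'=\kappa z^2$ gives $r\gamma=r_H\gamma_H+O(b^2)$, which proves \eqref{eq:rgamma}. In particular, $2m\geq r\gamma/\kappa_H\geq1$ for large $v$. By \eqref{eq:m}, $\lambda\leq0$ where $r\leq1$. Also $\lambda\leq\lambda_H$ on $I$, because $r\lambda'=\gamma>0$. As $\lambda_H>0$, we conclude that
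\[
\lambda/r\leq\lambda_H\qquad\text{on all of }I.
\]
Both $z-f_-$ and $f_+-z$ lie in $[0,3b]$, so \eqref{eq:id2} gives
\begin{align*}
F_-'&=\frac\lambda r(z-f_-)-\frac\kappa r\Big(\frac a2(2m-1)+f_-z^2\Big)\leq3b\lambda_H,\\
-F_+'&=\frac\lambda r(f_+-z)-\frac{\kappa}{r}\,3b\,(1-z^2)\leq3b\lambda_H.
\end{align*}
Integrate from $r$ to $r_H<2$. Each of $F_-$ and $-F_+$ is at least its value on $H$ minus $6b\lambda_H$. This loss is $O(b^3)$, which is $o(a)$ because $q<3p$. Since $a\leq b$, \eqref{eq:signs} follows from \eqref{eq:FH}.
\end{proof}

\subsection{A continuity argument}

\begin{proposition}\label{prop:z}
There are $U_*\in(0,U_0]$ and $v_1>v_*>v_0$ such that
\begin{equation}\label{eq:z}
\tfrac12a(1+r)<z<3b,
\end{equation}
as well as \eqref{eq:rgamma} and \eqref{eq:signs}, hold in $\D_*=\D\cap\{U\leq U_*,\ v\geq v_*\}$. Moreover, $\D\cap\{v\geq v_1\}\subset\{U<U_*\}$. The time $v_*$ can be taken arbitrarily large.
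\end{proposition}

\begin{proof}
Let $G_-=\nu(z-f_-)$ and $G_+=\nu(f_+-z)$, so that \eqref{eq:z} says $G_\pm>0$. We have $r<2$, $\dot a<0$ and $\dot b=o(b)$. Hence \eqref{eq:id1} shows that, for large $v$,
\begin{equation}\label{eq:G}
\partial_vG_\pm\geq\tfrac1{10}\nu a>0\qquad\text{wherever \eqref{eq:signs} holds.}
\end{equation}

By \eqref{eq:FH}, this applies on $H$ for large $v$. As $\nu_H$ grows exponentially, $G_\pm\to+\infty$ along $H$. So for any large $v_*$ there is $U_*>0$ such that $[0,U_*]\times\{v_*\}$ lies in $\D$ and $G_\pm>0$ there.

Suppose that \eqref{eq:z} fails at $(\bar U,\bar v)\in\D_*$. The rectangle $[0,\bar U]\times[v_*,\bar v]$ is a compact subset of $\D$, so there is a first time $t>v_*$ at which \eqref{eq:z} fails in it. Lemma \ref{lm:ray} applies to $[0,\bar U]\times\{v\}$ for $v_*\leq v<t$. By \eqref{eq:G}, $G_\pm$ increase up to time $t$ and are still positive then, a contradiction. Thus \eqref{eq:z} holds in $\D_*$, and so do the conclusions of Lemma \ref{lm:ray}.

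Finally, let $x=r_H-r$. For large $v_*$ we have $\lambda'=r\gamma/r^2\geq\frac15$ in $\D_*$, so $\partial_vx=\lambda_H-\lambda\geq x/5$. Since $x<2$,
\begin{equation}\label{eq:x}
x(U,t)\leq2e^{-(v-t)/5}\qquad\text{for }(U,v)\in\D_*\text{ and }v_*\leq t\leq v.
\end{equation}
But $x(U_*,v_*)>0$, so the ray $\{U=U_*\}$ leaves $\D$ before some finite time $v_1$. As $\D$ is a past set, $\D\cap\{v\geq v_1\}\subset\{U<U_*\}$.
\end{proof}

\section{Estimates for the Hawking mass and the Kretschmann scalar}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Proposition \ref{prop:z}, each ingoing ray with $v\geq v_1$ stays in $\D_*$ until it leaves $\D$, which it does at some $U\leq U_*$. There $r\to0$, by part (i).

Integrating $r\kappa'=\kappa z^2$ along the ray and using \eqref{eq:m}, we obtain
\begin{equation}\label{eq:mass}
m=\frac{r\gamma}{2\kappa_H}\exp\int_r^{r_H}z^2\,\frac{ds}{s}.
\end{equation}
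The factor in front is $1+o(1)$, and $a^2/4<z^2<9b^2$. Since $r_H^{a^2/4}$ and $r_H^{9b^2}$ tend to $1$,
\begin{equation}\label{eq:massbound}
(1-o(1))\,r^{-a^2/4}\leq m\leq(1+o(1))\,r^{-9b^2}.
\end{equation}

It remains to express $K$ through $m$. Let $h=-\Omega^2dU\,dv$ have connection $\nabla$ and Gauss curvature $k_h=2\Omega^{-2}\partial_U\partial_v\log\Omega^2$. For the warped product $g=h+r^2g_{\mathbb S^2}$ one has
\[
K=4k_h^2+8r^{-2}|\nabla^2r|_h^2+16m^2r^{-6}.
\]
Put $X=-4\Omega^{-2}\partial_U\phi\,\partial_v\phi$. Equation \eqref{eq:Omega} says that $k_h=2mr^{-3}+X$. Equations \eqref{eq:r} and \eqref{eq:constraints} say that
\[
\nabla_U\nabla_vr=-\frac{m\Omega^2}{2r^2},\qquad \nabla_U\nabla_Ur=-r(\partial_U\phi)^2,\qquad \nabla_v\nabla_vr=-r(\partial_v\phi)^2,
\]
so $|\nabla^2r|_h^2=2m^2r^{-4}+\frac12r^2X^2$. By \eqref{eq:m}, $X=-2mr^{-3}\xi$, where $\xi=z\theta/\gamma$. Therefore
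\begin{equation}\label{eq:K}
K=\frac{16m^2}{r^6}\big(3-2\xi+2\xi^2\big).
\end{equation}
The signs \eqref{eq:signs} give $0<\theta<3b\gamma$, so $0<\xi<9b^2$. Hence $K=(48+o(1))\,m^2r^{-6}$, and \eqref{eq:main} follows from \eqref{eq:massbound} after increasing $v_1$.
\end{proof}

\section{Refined estimates for $r\partial_vr$ and $r\partial_ur$}

The proof of Theorem \ref{thm:main} is complete. For Theorem \ref{thm:further}, the only real work left is to pass to the coordinate $u$.

\begin{proof}[Proof of Theorem \ref{thm:further}]
We work in $\D_*$. The bound \eqref{eq:f2} follows from \eqref{eq:massbound}. By \eqref{eq:signs}, $r^2\partial_v\phi=r\theta$ lies between $\frac12a\,r\gamma$ and $3b\,r\gamma$. Together with \eqref{eq:rgamma} and \eqref{eq:z}, this proves \eqref{eq:f3}.

For $U>0$, let $x=r_H-r$ as before, and let $\bar\kappa=x^{-1}\int_r^{r_H}\kappa\,ds$ be the mean of $\kappa$ along the ingoing ray. Then $\kappa\leq\bar\kappa\leq\kappa_H$, and \eqref{eq:in} gives
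\begin{equation}\label{eq:kappa}
r\lambda=r_H\lambda_H-x\bar\kappa,\qquad \kappa_H-\kappa\lesssim b^2\log(r_H/r)\lesssim b^2x\,r^{-1/2}.
\end{equation}
Integrating the second relation in $r$, we get $x\bar\kappa=x\kappa_H+O(b^2)$. The first half of \eqref{eq:f1} now follows from Lemma \ref{lm:horizon}.

For the second half, note that $\partial_u=\frac14U\partial_U$, and write
\[
-r\partial_ur=\tfrac14r_Hx\,e^{E},\qquad E=\log\frac{Ur\nu}{r_Hx}.
\]
By Lemma \ref{lm:horizon} it suffices to show that $E(U,v)=O(v^{-2p})$. Smoothness on $[0,U_*]\times\{v_*\}$ and \eqref{eq:x} give
\[
|E(U,v_*)|\lesssim U\lesssim x(U,v_*)\lesssim e^{-v/5}.
\]
By \eqref{eq:kappa}, $r\partial_vx=x(\bar\kappa-\lambda_H)$. With \eqref{eq:out}, this yields
\[
\partial_vE=\frac{\kappa-\bar\kappa}{r}+\frac{\lambda_Hx}{r\,r_H}=O\big(b^2x\,r^{-3/2}\big).
\]
Integrate along the outgoing ray from $v_*$ to $v$. By \eqref{eq:x}, the part where $r\geq1$ contributes at most a constant times
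\[
\int_{v_*}^vt^{-2p}e^{-(v-t)/5}\,dt=O(v^{-2p}).
\]
Where $r<1$ we have $-r\partial_vr=r\gamma-r\kappa\geq\frac13$, provided that $v_*$ was chosen large. So this part is a final interval of length at most $\frac32$, and it contributes at most a constant times $v^{-2p}\int_0^1r^{-1/2}\,dr$. This proves \eqref{eq:f1}.

Finally,
\[
r^2\partial_u\phi=z\,(-r\partial_ur),\qquad r\widetilde\Omega^2=4\kappa\,(-r\partial_ur)=\frac{2r\gamma}{m}\,(-r\partial_ur).
\]
For $r\leq\frac1{10}$ and large $v$, \eqref{eq:f1} gives $\frac9{10}\leq-r\partial_ur\leq\frac{11}{10}$. So \eqref{eq:f4} follows from \eqref{eq:rgamma}, \eqref{eq:z} and \eqref{eq:massbound}.
\end{proof}

\end{document}
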